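\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amsfonts,amsthm,bm}
\usepackage[a4paper, margin=1.39in]{geometry}
\usepackage{hyperref}

\title{Structural convergence and algebraic roots: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator\Root{Root}
\DeclareMathOperator\FO{FO}
\newcommand{\N}{\mathbb{N}}
\newcommand{\pair}[2]{\langle #1, #2 \rangle}

\begin{document}

\maketitle

\begin{abstract}
In structural convergence, a sequence of graphs $(G_n)$ tends to a limit $L$ when the probability of satisfying any given first-order formula does.
Hartman, Hons and Ne\v{s}et\v{r}il proved that if a vertex $r$ lies in a finite definable subset of $L$, then the graphs $G_n$ can be rooted so as to converge to $L$ rooted at $r$.
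We give a self-contained proof of this theorem that fits on one page.
The root of $G_n$ is chosen to maximize one explicit function, and the convergence follows from the union bound applied to the powers of this function.
\end{abstract}

\section{Introduction}\label{sec:introduction}

Graph limit theory describes a sequence of large graphs by a single infinite object.
Its classical branches treat dense graphs \cite{lovasz_szegedy} and graphs of bounded degree \cite{benjamini_schramm}.
Ne\v{s}et\v{r}il and Ossona de Mendez \cite{unified} placed both in a common setting, structural convergence, in which graphs are compared by means of first-order formulas.

A \emph{modeling} is a graph $H$ whose vertex set is a standard Borel space carrying a probability measure $\nu$, and whose definable sets of tuples are all measurable.
A finite graph is viewed as a modeling with the uniform measure.
For a formula $\phi$ with $p$ free variables, the \emph{Stone pairing} $\pair{\phi}{H}$ is the probability that $p$ independent vertices with distribution $\nu$ satisfy $\phi$.
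For a sentence, this is its truth value, $0$ or $1$.
Finite graphs $G_n$ form an \emph{$\FO$-convergent} sequence if $\lim_n \pair{\phi}{G_n}$ exists for all $\phi$, and they \emph{$\FO$-converge to} a modeling $L$ if this limit is always $\pair{\phi}{L}$.
Such an $L$ exists, for instance, for every $\FO$-convergent sequence from a monadically stable class \cite{monadically_stable}.

Ne\v{s}et\v{r}il and Ossona de Mendez \cite{unified} asked whether every rooting of $L$ is a limit of rootings of the graphs $G_n$.
Christofides and Kr\'{a}l' \cite{christofides_kral} showed that this is true for almost every root, but can fail for some.
Hartman, Hons and Ne\v{s}et\v{r}il \cite{hhn_abstract,hhn} then proved that it never fails for an \emph{algebraic} vertex, that is, a member of a finite set definable in $L$ without parameters.
The purpose of this paper is to give a simpler proof of their result.

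\begin{theorem}[{\cite[Theorem~1]{hhn}}]\label{thm:main}
    Suppose that finite graphs $G_n$ $\FO$-converge to a modeling $L$.
    For every algebraic vertex $r$ of $L$, one can choose $r_n \in V(G_n)$ so that the rooted graphs $(G_n,r_n)$ $\FO$-converge to $(L,r)$.
\end{theorem}

The proof in \cite{hhn} is the only earlier one that we know of.
It handles one formula by an inclusion-exclusion induction on a Boolean lattice, combined with Newton's identities and the continuity of polynomial roots.
It passes to finitely many formulas by a generic choice of exponents, and to all formulas by K\"{o}nig's lemma and diagonalization.
This yields some root in the finite set, and the process is repeated until it reaches $r$.
We replace all these steps by one inequality, Lemma~\ref{lem:score}, applied to one function, which accounts for all formulas and for the prescribed vertex $r$ at once.

Several ingredients come from earlier work.
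Multiplying Stone pairings and quantifying the root over the finite set are both used in \cite[Lemmas~3 and~4]{hhn}.
The plan of building a test that recognizes good roots, and moving it from $L$ to $G_n$, is that of Christofides and Kr\'{a}l' \cite{christofides_kral}, whose test relies on sampling and the Chernoff bound.
Our test is a form of Brier's quadratic scoring rule \cite{brier}, and we remove a constant factor by the well-known tensor power trick \cite{tao}.

The proof is in Section~\ref{sec:rooting}.
Sections~\ref{sec:example} and~\ref{sec:remarks}, which it does not depend on, discuss the role of finiteness and some variants.

\section{Notation and tools}\label{sec:notation}

Let $\N = \{1,2,\dots\}$, and let $\xi(G)$ be the set of vertices of $G$ that satisfy a formula $\xi(y)$.
The language of rooted graphs has an additional constant $\Root$, which names $u$ in the rooted graph $(G,u)$.
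Following \cite{hhn}, we write $\FO^+$ for the countable set of formulas of this language, and $\phi^-(\bm{x},y)$ for the result of substituting a new variable $y$ for $\Root$ in $\phi(\bm{x})$.
The set defined by $\phi$ in a rooted modeling is a section of the set defined by $\phi^-$, hence measurable.
So Stone pairings and convergence make sense for rooted modelings.

Let $\phi \otimes \psi$ be the conjunction of $\phi$ and $\psi$ after their free variables have been renamed to be disjoint.
The rules for complements and for independent events give, in each rooted modeling $H$,
\begin{equation}\label{eq:rules}
    \pair{\neg\phi}{H} = 1 - \pair{\phi}{H},
    \qquad
    \pair{\phi \otimes \psi}{H} = \pair{\phi}{H}\,\pair{\psi}{H}.
\end{equation}

A \emph{score} is a function on rooted modelings given by a countable sum
\[
    f(H) = \sum_j c_j \pair{\psi_j}{H},
    \qquad\text{where } \psi_j \in \FO^+,\quad c_j \geq 0,\quad \sum_j c_j < \infty.
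\]
Multiplying out and using \eqref{eq:rules}, we see that a product of two scores is a score.

\section{Rooting in algebraic sets}\label{sec:rooting}

Let $(G_n)$, $L$ and $r$ be as in Theorem~\ref{thm:main}.
Take a formula $\xi$ with $r \in \xi(L)$ and $|\xi(L)| = m < \infty$.
The sentence ``$\xi$ has exactly $m$ solutions'' is true in $L$, hence in all but finitely many $G_n$.
The exceptional graphs can be rooted anywhere, so we disregard them.

We first show that, for any given score, the best root in $\xi(G_n)$ asymptotically does at least as well as $r$.
Then we write down a score for which this forces convergence.

\subsection{Single score}

\begin{lemma}\label{lem:score}
    Every score $f$ satisfies
    \[
        f(L,r) \leq \liminf_{n} \max_{u \in \xi(G_n)} f(G_n,u).
    \]
\end{lemma}
\begin{proof}
    For $\psi(\bm{x}) \in \FO^+$, let $\psi^*(\bm{x})$ be the unrooted formula $(\exists y)(\xi(y) \land \psi^-(\bm{x},y))$.
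    Then
    \[
        \pair{\psi}{(L,r)} \leq \pair{\psi^*}{L}
        \qquad\text{and}\qquad
        \pair{\psi^*}{G_n} \leq \sum_{u \in \xi(G_n)} \pair{\psi}{(G_n,u)},
    \]
    the first because $r \in \xi(L)$ and the second by the union bound.
    Write $f = \sum_j c_j \pair{\psi_j}{\cdot\,}$ and let $M_n$ be the maximum in the statement.
    Summing with the weights $c_j$, we get
    \[
        f(L,r)
        \leq \sum_j c_j \pair{\psi_j^*}{L}
        = \lim_n \sum_j c_j \pair{\psi_j^*}{G_n}
        \leq m \liminf_n M_n,
    \]
    where the limit commutes with the sum since $\sum_j c_j < \infty$ and all pairings lie in $[0,1]$.

    For each $k \in \N$, the same bound holds for the score $f^k$, whose maximum is $M_n^k$.
    Taking $k$-th roots gives $f(L,r) \leq m^{1/k} \liminf_n M_n$, and we let $k \to \infty$.
\end{proof}

\subsection{All formulas}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
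    Enumerate $\FO^+$ as $\phi_1, \phi_2, \dots$, put $a_i = \pair{\phi_i}{(L,r)}$, and consider the score
    \begin{equation}\label{eq:score}
        f(H) = \sum_{i \in \N} 2^{-i} \Big( \pair{\neg(\phi_i \otimes \phi_i)}{H} + 2a_i \pair{\phi_i}{H} \Big).
    \end{equation}
    With $t = \pair{\phi_i}{H}$, the $i$-th bracket equals $1 - t^2 + 2a_i t = 1 + a_i^2 - (t - a_i)^2$ by \eqref{eq:rules}.
    Hence
    \begin{equation}\label{eq:distance}
        f(L,r) - f(H) = \sum_{i \in \N} 2^{-i} \big( \pair{\phi_i}{H} - a_i \big)^2.
    \end{equation}
    Let $r_n$ maximize $f(G_n,u)$ over $u \in \xi(G_n)$, and set $H = (G_n,r_n)$ in \eqref{eq:distance}.
    By Lemma~\ref{lem:score}, the upper limit of the left-hand side is at most $0$.
    The terms on the right are nonnegative, so each of them tends to $0$.
    Thus $\pair{\phi_i}{(G_n,r_n)} \to \pair{\phi_i}{(L,r)}$ for every $i$.
\end{proof}

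\section{Example}\label{sec:example}

The proof needs $\xi(L)$ to be finite only because the loss in the union bound must not depend on $n$.
The counterexample of Christofides and Kr\'{a}l' \cite{christofides_kral} shows what can happen otherwise.
In their finite graphs, no vertex is adjacent to more than half of all vertices.
In their limit, there is a countably infinite set $B$ of vertices whose neighborhoods have measure $2/3$, and $B$ is definable, as noted in \cite{hhn}.
For $r \in B$ and the score $f(H) = \pair{x \sim \Root}{H}$, the left-hand side in Lemma~\ref{lem:score} is therefore $2/3$, while the right-hand side is at most $1/2$.

\section{Concluding remarks}\label{sec:remarks}

The argument applies unchanged to any countable relational language.
It also roots several algebraic vertices simultaneously, if $r$, $u$ and $y$ are read as tuples.

It is remarked in \cite{hhn} that convergent roots exist even in the absence of a modeling limit, and our proof covers this version too.
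Let $(G_n)$ be $\FO$-convergent with $|\xi(G_n)| = m \geq 1$ for all $n$.
Choose any $u_n \in \xi(G_n)$ and a subsequence along which each $\pair{\psi}{(G_n,u_n)}$ has a limit $\lambda(\psi)$.
Then $\lambda$ obeys the rules \eqref{eq:rules}, and $\lambda(\psi) \leq \lim_n \pair{\psi^*}{G_n}$.
Section~\ref{sec:rooting} uses nothing else about the numbers $\pair{\psi}{(L,r)}$.
It thus gives $r_n \in \xi(G_n)$ with $\pair{\psi}{(G_n,r_n)} \to \lambda(\psi)$ for all $\psi$, along the whole sequence.

Finally, the same score recovers the theorem of Christofides and Kr\'{a}l' on random roots.
Push the measure $\nu$ of $L$ forward by the measurable map $u \mapsto (\pair{\phi_i}{(L,u)})_{i \in \N}$.
Since $[0,1]^{\N}$ has a countable base, almost every vertex $r$ is mapped into the support of the resulting measure.
For such an $r$ and the score \eqref{eq:score}, identity \eqref{eq:distance} shows that $f(L,r)$ is the essential supremum of $u \mapsto f(L,u)$.
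By Fubini's theorem, the mean of $\pair{\psi}{(G,u)}$ over $u$ is $\pair{\psi^-}{G}$ in any modeling $G$.
So the mean of the score $f^k$ over the roots of $G_n$ tends to its mean over the roots of $L$, and therefore
\[
    \Big( \int f(L,u)^k \, d\nu(u) \Big)^{1/k} \leq \liminf_n \max_{u \in V(G_n)} f(G_n,u).
\]
As $k \to \infty$, the left-hand side tends to $f(L,r)$.
By \eqref{eq:distance}, the graphs $G_n$ rooted at the maximizers again $\FO$-converge to $(L,r)$.

\end{document}
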